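\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\hat n}
\newcommand{\N}{\hat N}
\newcommand{\EJ}{{\cal E}_J}
\newcommand{\J}{{\cal J}}
\newcommand{\dg}{\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\begin{document}

\begin{center}
{\large\bf Cauchy-type form factors for the tunneling current,\\
relative particle number and boson operators of\\
two coupled Bose-Einstein condensates at arbitrary bias}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the form factors of the two-mode model of coupled Bose-Einstein
condensates in closed form, for any bias between the wells. The Slavnov
determinants of earlier treatments, whose size grows with the particle number,
are replaced by the reciprocal of one $2\times2$ determinant. Each of its rows
is an explicit function of the Bethe roots of a single state. The formulae
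cover the boson operators and all number-conserving polynomial observables.
They imply exact selection rules and a sign rule at every coupling.
\end{abstract}

\vskip.3in

Josephson oscillations and self-trapping have both been observed in an atomic
condensate held in a double well \cite{albiez}. The standard description of
such a junction \cite{leggett} is the Hamiltonian
\begin{equation}
H=\frac K8\,\n^2-\frac{\Delta\mu}{2}\,\n-\frac{\EJ}{2}\,(a_1^\dg a_2+a_2^\dg a_1).
\label{ham}
\end{equation}
Here $a_1,a_2$ are canonical boson operators, $\N_i=a_i^\dg a_i$ and
$\n=\N_1-\N_2$. The total number $\N=\N_1+\N_2$ is conserved, and we write $N$
for its eigenvalue. The couplings are real, with $K\neq0$ and $\EJ>0$; the sign
of $\EJ$ can be reversed by $a_2\to-a_2$. The response of the junction is
determined by the form factors, or matrix elements between eigenstates, of
$\n$, $\n^2$ and the current
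$$\J=i(a_1^\dg a_2-a_2^\dg a_1).$$

Besides mean-field treatments such as \cite{milburn}, the model has an
algebraic Bethe ansatz solution \cite{enolskii}. Links and Zhou \cite{lz}
combined this solution with Slavnov's formula \cite{slavnov} to express the
form factors of $\n$, $\n^2$ and $\J$ through $N\times N$ determinants. Their
argument needs the symmetry between the wells, so it is confined to
$\Delta\mu=0$, and they posed the case $\Delta\mu\neq0$ as an open problem. The
review \cite{review} gives determinant representations for the boson operators
at general couplings, but single determinants for $\n$, $\n^2$ and $\J$ again
only in the symmetric case. Santos et al.\ \cite{santos} treated general bias
by expanding the Bethe vectors in the Fock basis, which gives the form factors
of $\n$ as multiple sums. Here we solve the problem for all $\Delta\mu$, and
show that large determinants are not needed even when $\Delta\mu=0$. Each
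eigenstate determines a vector in the plane, and an off-diagonal form factor is
an elementary expression divided by the determinant of two such vectors. This
reveals properties which the earlier representations do not display. For
instance, the matrix of $a_1^\dg$ is a rescaled Cauchy matrix, so none of its
entries can vanish.

Our method draws on several sources. Baxter's equation for this family of
models is studied in \cite{kss}. Making the Baxter operator symmetric in order
to compute matrix elements is the idea behind functional separation of
variables \cite{fsov}; see also \cite{smirnov} for the Toda chain. The
functionals we use are, up to a change of variable, those of the generalised
Charlier polynomials \cite{sva}. Equation (\ref{deg}) below is a difference
analogue of the degenerate orthogonality found by Bertola, Chavez-Heredia and
Grava \cite{bcg} for Stieltjes-Bethe equations. Reciprocal Wronskian and
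Cauchy-type formulae are known for integrals of products of Mathieu functions
\cite{dlmf} and of prolate spheroidal functions \cite{xry}, and these suggested
the form of the answer. We know of no such formula for (\ref{ham}). The
derivation which follows is self-contained.

We begin by writing the Bethe ansatz solution in terms of polynomials. Put
$g=\EJ/K$ and $w=-\Delta\mu/K$, so that
$$H=\frac K8\N^2-\frac K2\,h,\qquad
h=\N_1\N_2-w\n+g(a_1^\dg a_2+a_2^\dg a_1).$$
In the notation of \cite{lz}, $g=\eta^{-2}$ and $w=\omega/\eta$. With
rapidities measured in units of $\eta$, the creation operator of the
Yang-Baxter algebra is proportional to
$$C(v)=(v-w+\N_2)\,a_1^\dg+g\,a_2^\dg .$$
Identify the $N$-particle sector with the polynomials in $u$ of degree at most
$N$ through
\begin{equation}
(a_1^\dg)^{N-k}(a_2^\dg)^k\ket0\ \longleftrightarrow\ (-g)^{-k}\phi_k(u),
\qquad \phi_k(u)=\prod_{j=0}^{k-1}(u-w+j),
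\label{basis}
\end{equation}
and write $\ket f$ for the vector corresponding to $f$. The identities
$$(u-w)\phi_k(u+1)=(u-w+k)\phi_k(u)=\phi_{k+1}(u),\qquad
\phi_k(u)-\phi_k(u-1)=k\phi_{k-1}(u)$$
give the actions
\begin{gather}
a_1^\dg f=f,\qquad C(v)f=(v-u)f,\qquad
a_1^\dg a_2\,f=g\big(f(u-1)-f(u)\big),\label{act}\\
hf=(u^2-w^2)f(u+1)+g^2f(u-1)-(u^2+Nu-w^2+g^2)f(u).\label{h}
\end{gather}
Indeed, the right side of (\ref{h}) sends $\phi_k$ to
$$(k-N)\phi_{k+1}+\big(k(N-k)-w(N-2k)\big)\phi_k-g^2k\,\phi_{k-1},$$
which is the action of $h$ in the basis (\ref{basis}).

In the orthonormal Fock basis $h$ is real, symmetric and tridiagonal, with
non-zero off-diagonal entries $g\sqrt{k(N-k+1)}$. Its spectrum in each sector
is therefore simple, and the first and last components of an eigenvector do not
vanish. So every eigenstate $\ket p$ can be scaled to correspond to a real
polynomial of degree exactly $N$,
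$$Q_p(u)=\prod_{j=1}^N(v_j-u),\qquad\mbox{that is,}\qquad
\ket p=\prod_{j=1}^NC(v_j)\ket0 .$$
The eigenvalue equation $hQ_p=\lambda_pQ_p$ is Baxter's equation. At $u=v_j$ it
gives the Bethe ansatz equations
$$(v_j^2-w^2)\,Q_p(v_j+1)+g^2\,Q_p(v_j-1)=0,$$
and its $u^N$ coefficient gives the energy
$$E_p=\frac K8N^2-\frac K2\lambda_p,\qquad
\lambda_p=\sum_{j=1}^Nv_j+\frac{N(N-1)}2 .$$
No genericity assumption on the roots is made. Throughout, $\langle p|$ is the
Hermitian adjoint of $\ket p$.

The coefficients of $(a_1^\dg)^N\ket0$ and $(a_2^\dg)^N\ket0$ in $\ket p$ are
respectively
\begin{equation}
\rho_p=Q_p(w)=\prod_{j=1}^N(v_j-w)\neq0
\label{rho}
\end{equation}
and $g^N$. The operator (\ref{h}) is even in $w$, so $Q_p$ also solves the
problem with the opposite bias. Exchanging the wells, we see that
$$\ket p'=\prod_{j=1}^N\big((v_j+w+\N_1)a_2^\dg+g\,a_1^\dg\big)\ket0$$
is an eigenstate of (\ref{ham}) with energy $E_p$. It must be proportional to
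$\ket p$, and its two extreme coefficients are $g^N$ and $Q_p(-w)$. Hence
\begin{equation}
\ket p=g^{-N}\rho_p\,\ket p',\qquad Q_p(w)\,Q_p(-w)=g^{2N}.
\label{refl}
\end{equation}
The norm follows from the corner entry of the tridiagonal resolvent
$(\lambda-h)^{-1}$, which is $N!\,g^N/\prod_q(\lambda-\lambda_q)$. By the
spectral theorem its residue at $\lambda_p$ is
$N!\,g^N\rho_p/\langle p|p\rangle$, so
\begin{equation}
\langle p|p\rangle=\rho_p\,\chi_p,\qquad
\chi_p=\prod_{q\neq p}(\lambda_p-\lambda_q),
\label{norm}
\end{equation}
where $q$ runs over the $N$-particle sector.

Next we construct the planar vector attached to a state. Let $y_0,y_1$ be the
solutions of the equation
\begin{equation}
y''=(w^2+g^2e^{-x})\,y,
\label{bessel}
\end{equation}
a form of Bessel's equation, with $y_0(0)=y_1'(0)=1$ and $y_0'(0)=y_1(0)=0$.
With $\partial=d/dx$, define two linear functionals on polynomials by
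$$L_i[f]=\big(f(\partial)y_i\big)(0),\qquad i=0,1.$$
Since $f(\partial)e^{-x}=e^{-x}f(\partial-1)$, every linear combination $L$ of
$L_0$ and $L_1$ satisfies
\begin{equation}
L\big[(u^2-w^2)f(u)\big]=g^2L\big[f(u-1)\big].
\label{pearson}
\end{equation}
In particular, all moments follow from
$$L_0[1]=L_1[u]=1,\qquad L_0[u]=L_1[1]=0,\qquad
L_i[u^{k+2}]=w^2L_i[u^k]+g^2L_i[(u-1)^k].$$
They are polynomials in $g^2$ and $w^2$, and do not depend on $N$ or on the
state. For any two eigenstates, in the same or in different sectors, we set
\begin{equation}
\alpha_p=L_0[Q_p],\qquad\beta_p=L_1[Q_p],\qquad
W_{pq}=\alpha_p\beta_q-\beta_p\alpha_q .
\label{W}
\end{equation}
Thus $\alpha_p$ and $\beta_p$ are explicit linear combinations of the
elementary symmetric functions of the roots. For example,
$(\alpha,\beta)=(v_1,-1)$ for $N=1$, and
$(\alpha,\beta)=(v_1v_2+w^2+g^2,\,-v_1-v_2)$ for $N=2$.

Let (\ref{h}), with $N$ fixed, act on polynomials of any degree. By
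(\ref{pearson}) its two shift terms are adjoint to each other, so
\begin{equation}
L[f_1\,hf_2]=L[f_2\,hf_1]
\label{sym}
\end{equation}
for all polynomials $f_1,f_2$. For a state $p$ of the $N$-particle sector, the
functional $f\mapsto L[Q_pf]$ on that sector is therefore either zero or a left
eigenvector of $h$ with eigenvalue $\lambda_p$. As the spectrum is simple, it
is a multiple of $\langle p|$. We fix the multiple at $f=1$, where
$\langle p|f\rangle=N!\,\rho_p$, and obtain
\begin{equation}
L[Q_p]\,\langle p|f\rangle=N!\,\rho_p\,L[Q_pf],\qquad\deg f\leq N .
\label{key}
\end{equation}
This identity computes the physical inner product without using the
annihilation operator of the Yang-Baxter algebra. The non-unitarity noted in
\cite{lz} thus plays no role.

The essential point is that $L$ in (\ref{key}) is arbitrary, so it can be
adapted to the state on the right. For a state $q$ with $N$ particles, let
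$$L^q=\alpha_qL_1-\beta_qL_0,\qquad\mbox{so that}\qquad L^q[Q_p]=-W_{pq}.$$
Since $L^q[Q_q]=0$, equation (\ref{key}) with $p=q$ gives
\begin{equation}
L^q[Q_qf]=0\qquad\mbox{whenever}\quad\deg f\leq N .
\label{deg}
\end{equation}
This is one more condition than an orthogonal polynomial of degree $N$ normally
satisfies. We claim that the next moment is the same for all states of the
sector:
\begin{equation}
L^q[u^{N+1}Q_q]=N!\,g^{2N}.
\label{moment}
\end{equation}

To prove (\ref{moment}), put $\psi_i=Q_q(\partial)y_i$, so that
$\psi_i^{(k)}(0)=L_i[u^kQ_q]$. From (\ref{bessel}),
$$(\partial^2-w^2)Q_q(\partial+1)y_i=g^2e^{-x}\psi_i,\qquad
g^2Q_q(\partial-1)y_i=e^x(\partial^2-w^2)\psi_i .$$
Baxter's equation therefore implies that both $\psi_i$ solve
$$(e^x-1)\psi''-N\psi'+\big(g^2e^{-x}-w^2e^x+w^2-g^2-\lambda_q\big)\psi=0 .$$
Their Wronskian ${\cal W}=\psi_0\psi_1'-\psi_0'\psi_1$ is entire and obeys
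$(e^x-1){\cal W}'=N{\cal W}$. It is thus a constant multiple of
$(1-e^{-x})^N$. To find the constant, use (\ref{bessel}) to eliminate the
higher derivatives of $y_i$. This gives
$$\begin{pmatrix}\psi_i\\ \psi_i'\end{pmatrix}
=M(e^{-x})\begin{pmatrix}y_i\\ y_i'\end{pmatrix},\qquad
M(0)=Q_q\!\left(\begin{pmatrix}0&1\\ w^2&0\end{pmatrix}\right),$$
with $M$ a polynomial matrix. The Wronskian of $y_0,y_1$ is $1$, so
${\cal W}=\det M(e^{-x})$. By (\ref{refl}),
$\det M(0)=Q_q(w)Q_q(-w)=g^{2N}$, and hence
\begin{equation}
{\cal W}=g^{2N}(1-e^{-x})^N .
\label{wr}
\end{equation}
If $\alpha_q$ and $\beta_q$ were both zero, (\ref{key}) would make $\psi_0$ and
$\psi_1$ vanish to order $N+1$ at $x=0$. Then ${\cal W}=O(x^{2N+1})$, contrary
to (\ref{wr}). So $(\alpha_q,\beta_q)\neq(0,0)$. Now let $\gamma$ denote the
left side of (\ref{moment}). By (\ref{deg}),
$$\Psi=\alpha_q\psi_1-\beta_q\psi_0=\frac{\gamma\,x^{N+1}}{(N+1)!}+O(x^{N+2}).$$
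We have $\psi_i\Psi'-\psi_i'\Psi=\psi_i(0)\,{\cal W}$ for $i=0,1$. Choose $i$
with $\psi_i(0)\neq0$ and compare the coefficients of $x^N$. This yields
$\gamma/N!=g^{2N}$, as claimed.

The form factors can now be read off. Write
$$\kappa_N=(-1)^N(N!)^2g^{2N}.$$
First let $p$ have $N+1$ particles and $q$ have $N$. By (\ref{act}), the vector
$a_1^\dg\ket q$ corresponds to $Q_q$. Apply (\ref{key}) in the sector $N+1$,
with $L=L^q$ and $f=Q_q$. By (\ref{deg}), only the leading term
$(-u)^{N+1}$ of $Q_p$ contributes to $L^q[Q_pQ_q]$, and (\ref{moment}) gives
$$W_{pq}\,\me p{a_1^\dg}q=(N+1)\,\kappa_N\,\rho_p .$$
The right side is non-zero, so $W_{pq}\neq0$. Exchanging the wells gives the
same relation for $a_2^\dg$ between the primed states, with $Q_p(-w)$ in place
of $\rho_p$. The factor $W_{pq}$ is unchanged, because $L_0$ and $L_1$ are even
in $w$. Returning to the unprimed states by (\ref{refl}), we have
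\begin{equation}
\me p{a_1^\dg}q=(N+1)\,\kappa_N\,\frac{\rho_p}{W_{pq}},\qquad
\me p{a_2^\dg}q=(N+1)\,\kappa_N\,\frac{g\,\rho_q}{W_{pq}} .
\label{ffa}
\end{equation}
The form factors of $a_1$ and $a_2$ follow by taking adjoints.

Now let $p\neq q$ both have $N$ particles. Equations (\ref{act}), (\ref{key})
and (\ref{deg}), followed by (\ref{pearson}), give
\begin{align*}
-W_{pq}\,\me p{a_1^\dg a_2}q&=N!\,\rho_p\,g\,L^q[Q_p(u)Q_q(u-1)]\\
&=N!\,\rho_p\,g^{-1}L^q[(u^2-w^2)Q_p(u+1)Q_q(u)].
\end{align*}
From (\ref{h}) and $hQ_p=\lambda_pQ_p$ we find
$$(h-\lambda_q)(uQ_p)=(\lambda_p-\lambda_q)\,uQ_p(u)+(u^2-w^2)Q_p(u+1)-g^2Q_p(u-1).$$
Multiply this by $Q_q$ and apply $L^q$. The left side vanishes by (\ref{sym}),
and the last term vanishes by (\ref{deg}). The first term on the right is
$(\lambda_p-\lambda_q)(-1)^NN!\,g^{2N}$ by (\ref{deg}) and (\ref{moment}).
Therefore
$$W_{pq}\,\me p{a_1^\dg a_2}q=\kappa_N\,g^{-1}(\lambda_p-\lambda_q)\,\rho_p ,$$
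and once more $W_{pq}\neq0$. Taking the adjoint gives the same expression for
$a_2^\dg a_1$, with $\rho_q$ in place of $\rho_p$. This determines the form
factor of $\J$. That of $\n$ follows from $[H,\n]=-i\EJ\J$, and that of $\n^2$
from $\me pHq=0$. Altogether,
\begin{align}
\me p{a_1^\dg a_2}q&=-\frac{2\kappa_N}{\EJ}\,\frac{(E_p-E_q)\,\rho_p}{W_{pq}},
\label{ffs}\\
\me p\J q&=-\frac{2i\kappa_N}{\EJ}\,\frac{(E_p-E_q)(\rho_p-\rho_q)}{W_{pq}},
\label{ffj}\\
\me p\n q&=-2\kappa_N\,\frac{\rho_p-\rho_q}{W_{pq}},\label{ffn}\\
\me p{\n^2}q&=-\frac{8\kappa_N}{K}\,
\frac{\Delta\mu\,(\rho_p-\rho_q)+(E_p-E_q)(\rho_p+\rho_q)}{W_{pq}} .
\label{ffnn}
\end{align}
Equations (\ref{ffa})--(\ref{ffnn}) constitute the principal result of this
paper. They hold for every $N$, every pair of states of the type indicated and
every $\Delta\mu$, and their denominators never vanish. Apart from its energy,
a state enters only through the three numbers $\rho_p,\alpha_p,\beta_p$ of
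(\ref{rho}) and (\ref{W}). In the Heisenberg picture each form factor acquires
the phase $e^{i(E_p-E_q)t}$.

Expectation values $\langle\,\cdot\,\rangle_p$ in normalised eigenstates are
determined by the same data. By (\ref{rho}) and (\ref{norm}),
$(a_1^\dg)^N\ket0=N!\sum_q\ket q/\chi_q$, and this vector is an eigenvector of
$\n$ with eigenvalue $N$. Applying $\langle p|\n^l$ gives
\begin{equation}
\langle\n^l\rangle_p=N^l-\frac1{\rho_p}\sum_{q\neq p}\frac{\me p{\n^l}q}{\chi_q},
\qquad l=1,2,
\label{diag}
\end{equation}
while $\langle\J\rangle_p=0$ because the eigenvectors are real. Inserting a
complete set of states, we also obtain
$$\langle\n(t)\,\n(0)\rangle_p-\langle\n\rangle_p^2
=4\kappa_N^2\sum_{q\neq p}
\frac{(\rho_p-\rho_q)^2\,e^{i(E_p-E_q)t}}{\rho_p\rho_q\,\chi_p\chi_q\,W_{pq}^2}.$$
At $t=0$ this is the relative number fluctuation which motivated \cite{lz}, now
at arbitrary bias.

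No further calculation with the Bethe vectors is needed for other observables.
To see this, put $Z=\n/2$, $X=a_1^\dg a_2+a_2^\dg a_1$ and $Y=-i\J$. Together
with $\N$ they generate all number-conserving polynomials in the boson
operators, and they satisfy
\begin{gather*}
[Z,X]=Y,\qquad[Z,Y]=X,\qquad[X,Y]=-4Z,\\
Y^2=X^2+4Z^2-\N(\N+2),\qquad gX=h+Z^2+2wZ-\N^2/4 .
\end{gather*}
Give $Z$ weight $1$, and $X$ and $Y$ weight $2$. Let $F_d$ be the span of the
words of weight at most $d$, with coefficients polynomial in $\N$. Then
$h\in F_2$ and $[F_d,F_e]\subset F_{d+e-1}$. Let ${\cal M}$ be the span, with
the same coefficients, of the operators $h^iZ^lh^j$ with $l\leq2$. Clearly
$F_1\subset{\cal M}$. Suppose that $d\geq2$ and $F_{d-1}\subset{\cal M}$. Then
$R_d=F_{d-1}+hF_{d-2}$ is also contained in ${\cal M}$. Modulo $R_d$, we may
reorder a word of weight $d$, and replace $X$ by $Z^2/g$ and $Y^2$ by
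$Z^4/g^2$. So $F_d$ is spanned by $R_d$, $Z^{d-2}Y$ and $Z^d$. Since
$[h,Z]=-gY$ and $[h,Y]+2ZX\in F_2$, we have, modulo $R_d$,
\begin{align*}
[h,Z^{d-1}]&\equiv-(d-1)\,g\,Z^{d-2}Y&&(d\geq2),\\
[h,Z^{d-3}Y]&\equiv-(d-1)\,g^{-1}Z^d&&(d\geq3).
\end{align*}
The left sides lie in ${\cal M}$, and so does $Z^2$. Hence
$F_d\subset{\cal M}$, and by induction this holds for all $d$. For every
number-conserving polynomial operator ${\cal O}$, the argument thus constructs
polynomials $P_0,P_1,P_2$, depending only on ${\cal O}$ and the couplings, such
that
\begin{equation}
\me p{\cal O}q=\sum_{l=0}^2P_l(E_p,E_q,N)\,\me p{\n^l}q
\label{all}
\end{equation}
for all $N$, $p$ and $q$. The right side is given by (\ref{ffn}) and
(\ref{ffnn}) when $p\neq q$, and by (\ref{norm}) and (\ref{diag}) when $p=q$.

We turn to the consequences of these formulae. After a unimodular change of the
basis $L_0,L_1$, we may suppose that $\alpha_p\neq0$ throughout the sectors $N$
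and $N+1$. With $x_p=\beta_p/\alpha_p$ we then have
$$W_{pq}=\alpha_p\alpha_q\,(x_q-x_p),$$
and the $2N+3$ numbers $x_p$ are distinct. By (\ref{ffa}), the matrices of
$a_1^\dg$ and $a_2^\dg$ are both the Cauchy matrix $1/(x_q-x_p)$, up to
non-zero row and column factors. Cauchy's determinant formula shows that none
of their minors vanishes. In particular, \emph{adding a boson to either well
connects every $N$-particle eigenstate to every $(N+1)$-particle eigenstate}.

Within a sector, label the states $p=0,\dots,N$ by increasing energy. The sign
of $\chi_p$ alternates with $p$, so by (\ref{norm}) the sign of $\rho_p$
alternates too. Equations (\ref{ffs})--(\ref{ffnn}) now give the complete
selection rules for $p\neq q$.
\begin{itemize}
\item[(i)] The form factors of $a_1^\dg a_2$ never vanish.
\item[(ii)] Those of $\n$ and $\J$ vanish if and only if $\rho_p=\rho_q$. For
any bias, they are non-zero whenever $q-p$ is odd.
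\item[(iii)] If $\Delta\mu=0$, then $\rho_p=\pm g^N$ by (\ref{refl}). The form
factors of $\n$ and $\J$ are non-zero exactly when $q-p$ is odd, and those of
$\n^2$ exactly when $q-p$ is even.
\end{itemize}
Statement (iii) shows that the parity rule of \cite{lz} accounts for every
off-diagonal zero in the symmetric model. The restriction to odd $q-p$ in (ii)
is necessary even for $\Delta\mu\neq0$. Take $N=3$ and $g^2+4w^2=1$, and
consider the vector with components $(0,g,1+2w,0)$ in the orthonormal Fock
basis $N_2=0,\dots,3$. Direct multiplication shows that this vector and its
image under $h$ span an invariant plane. A combination of two eigenvectors thus
vanishes at both ends, which forces $\rho_p=\rho_q$.

There is also a closed recurrence among the form factors themselves. Normalise
the eigenstates, with a positive component along $(a_2^\dg)^N\ket0$, and let
$\sigma_{pq}$ and $n_{pq}$ be the resulting matrix elements of $a_1^\dg a_2$
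and $\n$. By (\ref{ffs}) and (\ref{ffn}), for $p\neq q$,
\begin{equation}
\frac{\sigma_{qp}}{\sigma_{pq}}=\frac{\rho_q}{\rho_p},\qquad
n_{pq}=\frac{\EJ\,(1-\rho_q/\rho_p)}{E_p-E_q}\,\sigma_{pq}.
\label{ratio}
\end{equation}
The quantity $G_{pq}=(E_q-E_p)/\sigma_{pq}$ equals $W_{pq}/\rho_p$ times the
norms of the two Bethe vectors and a constant. The Pl\"ucker relation for
$2\times2$ determinants therefore gives, for $q\geq p+3$,
\begin{equation}
G_{p,q}\,G_{p+1,q-1}=G_{p,q-1}\,G_{p+1,q}
-\frac{\rho_{q-1}}{\rho_{p+1}}\,G_{p,p+1}\,G_{q-1,q}.
\label{pl}
\end{equation}
At any coupling, all off-diagonal $\sigma_{pq}$ are thus fixed by the spectrum
and the elements with $|p-q|\leq2$.

As an application, consider the Rabi limit $K\to0$, with $N$, $\EJ$ and
$\Delta\mu$ fixed. Write $\Delta\mu=\Omega\cos\theta$ and
$\EJ=\Omega\sin\theta$, where $\Omega>0$ and $0<\theta<\pi$, and put
$$c=\cos\frac\theta2,\qquad s=\sin\frac\theta2,\qquad B_p=\sqrt{(p+1)(N-p)} .$$
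At $K=0$ the spectrum is simple. The state $p$ has $N-p$ bosons in the mode
$ca_1^\dg+sa_2^\dg$ and $p$ bosons in the mode $ca_2^\dg-sa_1^\dg$. The
normalised eigenstates are analytic in $K$ near $0$, and so are the ratios
$\rho_q/\rho_p$, because $g^{-N}\rho_p$ is the ratio of the two extreme
components of $\ket p$. At $K=0$,
\begin{gather*}
E_q-E_p=(q-p)\Omega,\qquad\rho_q/\rho_p=(-s^2/c^2)^{q-p},\\
\sigma_{p,p+1}=c^2B_p,\qquad n_{p,p+1}=-2csB_p,
\end{gather*}
and $\sigma_{pq}=n_{pq}=0$ for $|p-q|\geq2$. Take the $(p,p+2)$ entry of
$$[H,a_1^\dg a_2]=\frac K4\big(\n\,a_1^\dg a_2+a_1^\dg a_2\,\n\big)
-\Delta\mu\,a_1^\dg a_2+\frac{\EJ}2\,\n$$
and eliminate $n_{p,p+2}$ by (\ref{ratio}). The result is
$$\Big(-\frac{\Omega}{c^2}+O(K)\Big)\sigma_{p,p+2}=-Kc^3s\,B_pB_{p+1}+O(K^2).$$
With $\zeta=Kc^3s/(2\Omega)$, this proves the cases $m=1,2$ of
$$G_{p,p+m}=\frac{\Omega\,\zeta^{1-m}}{c^2\,B_p\cdots B_{p+m-1}}\,\big(1+O(K)\big).$$
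The general case follows by induction from (\ref{pl}). For $m\geq3$ the first
term on the right of (\ref{pl}) has order $K^{4-2m}$, while the second is
bounded. Consequently, for $1\leq m\leq N-p$,
\begin{align}
\sigma_{p,p+m}&=m\,c^2\,\zeta^{m-1}B_p\cdots B_{p+m-1}+O(K^m),\label{rabi}\\
n_{p,p+m}&=-2c^3s\,\big(1-(-s^2/c^2)^m\big)\,\zeta^{m-1}B_p\cdots B_{p+m-1}+O(K^m).
\nonumber
\end{align}
These coefficients first appear at order $m-1$ of perturbation theory, but only
the first order was needed to find them.

The limit also fixes the signs at all couplings. The normalised eigenstates
depend continuously on the couplings, and by (i) no off-diagonal $\sigma_{pq}$
vanishes on the connected region $K>0$, $\EJ>0$, $\Delta\mu\in\mathbb R$. Its
sign there is the one found in (\ref{rabi}). Hence \emph{for every repulsive
interaction and every bias,}
$$\sigma_{pq}>0\qquad\mbox{for all}\quad p<q .$$
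The same argument for $K<0$ gives the sign $(-1)^{q-p-1}$.

To summarise, the form factors of the model (\ref{ham}) have the closed forms
(\ref{ffa})--(\ref{ffnn}) and (\ref{all}) at arbitrary bias. This settles the
problem left open in \cite{lz}, reduces the determinants to order two for every
particle number, and yields exact selection and sign rules. We have not treated
the limit of large $N$. Our formulae reduce that question to the asymptotics of
the single-state quantities $E_p$, $\rho_p$, $\alpha_p$ and $\beta_p$, whose
behaviour near the self-trapping separatrix would be of particular interest.

\end{document}
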